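\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Lu}{\textbf{\L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\idp}{\mathrm{Idp}}
\newcommand{\taut}{\mathrm{Taut}}
\newcommand{\s}[2]{\{#1\mapsto #2\}}

\begin{document}

\title{Strong completeness for the predicate logic of each continuous t-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castaño, Díaz Varela and Savoy axiomatized first-order consequence over the class of all continuous t-norms using one infinitary rule. We prove that the same rule suffices for every individual continuous t-norm, once finitary axioms and rules with auxiliary symbols are added, and that auxiliary symbols cannot be avoided in general. We also determine all classes of t-norms for which their calculus is strongly complete, and show that the tautologies of a class are either $\Pi^0_2$ or $\Pi^1_1$-hard.
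\end{abstract}

\section{Introduction}

Hay \cite{Hay} axiomatized first-order Łukasiewicz logic with an infinitary rule in 1963, and Horn \cite{Horn} gave a finitary calculus for first-order Gödel logic in 1969. Hájek's calculus BL$\forall$ \cite{Hajek} treats all BL-chains at once, but it is incomplete for continuous t-norms. Indeed, Montagna proved that the tautologies of the class of continuous t-norms are not arithmetical \cite{Mon01}, and that the same holds for all but finitely many of its subclasses \cite{Mon05}.

Strong completeness has been recovered by infinitary means. Montagna \cite{Mon07} used an infinitary rule together with a new connective. Vidal, Bou, Esteva and Godo \cite{VBEG} treated the propositional logic of an arbitrary left-continuous t-norm, adding the connective $\Delta$, truth constants and an infinitary density rule. Kułacka \cite{Kul} showed that propositional basic logic needs no new connective, but only the rule
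\begin{equation}\tag{Inf}
\frac{\chi\vee(\alpha\to\beta^n):n\in\N}{\chi\vee(\alpha\to\alpha\&\beta)}.
\end{equation}
Castaño, Díaz Varela and Savoy \cite{CDS} extended this to predicate logic. Their calculus $\vdash$, which is BL$\forall$ with (Inf) and an axiom of Hájek and Montagna \cite{HM}, is strongly complete for the class of \emph{all} continuous t-norms. The t-norm in their countermodel depends on the theory.

Here we control the t-norm, and obtain the following results.
\begin{itemize}
\item For every continuous t-norm $\A$, an explicit extension of $\vdash$ is strongly complete for $\A$ alone, and (Inf) is still its only infinitary rule (Theorem \ref{single}). Derivations may use auxiliary predicate symbols. This is unavoidable: for some $\A$, no countable family of Hilbert-style schemata in the original language is sound and strongly complete, even if they have infinitely many premises (Theorem \ref{nobase}).
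\item The calculus $\vdash$ itself is strongly complete for a proper subclass $\mathcal M$ of the continuous t-norms. We characterize all classes for which it is strongly complete (Theorem \ref{classes}) and identify the t-norms common to all of them (Corollary \ref{indispensable}).
\item The tautologies of a class are $\Pi^0_2$ if it contains only the Gödel t-norm $\G$, the Łukasiewicz t-norm $\Lu$ or the ordinal sum $\G\oplus\Lu$. They are $\Pi^1_1$-hard otherwise (Theorem \ref{complexity}). This sharpens the bounds of \cite{Mon01,Mon05} and decides the exceptional cases.
\end{itemize}
All three results use one observation: over any t-norm other than $\G$, $\Lu$ and $\G\oplus\Lu$, the rule (Inf) can be made to express countable disjunctions. This develops Montagna's use of the product t-norm to single out the standard natural numbers \cite{Mon01}.

Section \ref{prelim} fixes notation. Section \ref{logic} defines the calculus of a t-norm, gives a Henkin construction and proves soundness. Section \ref{compl} proves completeness and the need for auxiliary symbols. Section \ref{cls} deals with classes of t-norms, and Section \ref{cplx} with complexity.

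\section{Preliminaries}\label{prelim}

\subsection{The basic calculus}

As in \cite{CDS}, languages are countable and have predicate symbols and individual constants, but no equality. Nullary predicate symbols are called \emph{letters}. The primitive connectives are $\&,\to,0$, and $\wedge,\vee,\neg,\leftrightarrow,1$ are defined as usual. The calculus BL$\forall$ \cite{Hajek} has the axioms of propositional basic logic, Modus Ponens, Generalization, the axioms $\forall x\psi\to\psi\s{x}{t}$ and $\psi\s{x}{t}\to\exists x\psi$ for substitutable $t$, and, for $x$ not free in $\gamma$,
\begin{gather*}
\forall x(\gamma\to\psi)\to(\gamma\to\forall x\psi),\qquad
\forall x(\psi\to\gamma)\to(\exists x\psi\to\gamma),\\
\forall x(\psi\vee\gamma)\to(\forall x\psi\vee\gamma).
\end{gather*}
The calculus $\vdash$ adds the axiom $\forall x(\psi^2)\to(\forall x\psi)^2$ and the rule (Inf). The formulas in (Inf) may have free variables, as in the formal definition of proof in \cite{CDS}.

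\subsection{Continuous t-norms}

From now on \emph{t-norm} means continuous t-norm, identified with its BL-algebra on $[0,1]$. The set $\idp(\A)$ of idempotents of a t-norm $\A$ is closed. The closures of its complementary intervals are the \emph{components} of $\A$. By the Mostert--Shields theorem \cite{MS}, each component is isomorphic to the Łukasiewicz or the product t-norm, and $x\cdot y=\min\{x,y\}$ unless $x,y$ lie in a common component. If $y<e\le x$ for an idempotent $e$, then $x\to y=y$. If $y<x$ and there is no such $e$, then $x$, $y$ and $x\to y$ lie in $[a,b)$ for a component $[a,b]$, and $x\to y$ is computed there. Every t-norm satisfies
\begin{equation}\tag{K}
w\le v^n\text{ for all }n\ge1\quad\Longrightarrow\quad w\le w\cdot v .
\end{equation}

For $r\in\{0,\frac12,1\}$ let $\T_r$ be the t-norm given by $x\cdot y=\max\{r,x+y-1\}$ if $x,y\ge r$, and $x\cdot y=\min\{x,y\}$ otherwise. Thus $\T_0=\Lu$, $\T_{1/2}=\G\oplus\Lu$ and $\T_1=\G$. We call a t-norm \emph{tame} if it is isomorphic to one of these three, and \emph{wild} otherwise. A wild t-norm has a product component, or a Łukasiewicz component $[a,b]$ with $b<1$.

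\begin{lemma}\label{dense}
A monotone map $\pi$ from a chain onto a dense subset of $[0,1]$ preserves all existing infima and suprema of nonempty sets.
\end{lemma}
\begin{proof}
If $\sup\pi(X)<\pi(\sup X)$, choose $z$ with $\pi(z)$ strictly in between. Then $z$ is an upper bound of $X$ smaller than $\sup X$, which is absurd. Infima are dual.
\end{proof}

\subsection{Models and validity}

Quantifiers are interpreted by infima and suprema, and a structure over a BL-chain is \emph{safe} if all the required ones exist. It is a \emph{model} of $\Gamma$ if every member of $\Gamma$ has value $1$ under every valuation. A \emph{countermodel} for $(\Gamma,\phi)$ is a model of $\Gamma$ that is not a model of $\phi$. We write $\Gamma\vDash_\K\phi$ if there is no countermodel over a member of $\K$, and $\vDash_\A$ when $\K=\{\A\}$. We say that $\vdash$ is \emph{strongly complete for} $\K$ if $\Gamma\vdash\phi\iff\Gamma\vDash_\K\phi$ for all theories $\Gamma$ and sentences $\phi$, in every language.

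\begin{theorem}[\cite{CDS}]\label{cds}
The calculus $\vdash$ is strongly complete for the class of all t-norms.
\end{theorem}

Closing a countable set under witnesses that approximate each infimum and supremum shows that countermodels over t-norms can be taken countable. The values of formulas in a countable structure $\M$ form a countable subalgebra $\mathrm{Val}(\M)$. Subalgebras of t-norms carry the topology inherited from $[0,1]$.

\begin{lemma}\label{transfer}
Let $\M$ be a structure over a t-norm and $h$ a continuous homomorphism from $\mathrm{Val}(\M)$ to a t-norm. Composing the predicates of $\M$ with $h$ gives a structure in which each formula $\psi$ has value $h(\|\psi\|^{\M,v})$.
\end{lemma}
\begin{proof}
Use induction on $\psi$. The infimum or supremum of a set of reals lies in its closure, and $h$ is monotone and continuous.
\end{proof}

The same conclusion holds for a safe structure over any BL-chain, if $h$ is a homomorphism that preserves existing infima and suprema.

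\section{The predicate logic based on a single t-norm}\label{logic}

\subsection{Countable disjunctions}

A \emph{threshold} of a t-norm is an element $t<1$ such that for every $n\ge1$ there are $v_n,w_n$ with
\[
w_n\le v_n^n\qquad\text{and}\qquad (w_n\to w_n\cdot v_n)\le t .
\]
Every element of $[t,1)$ is then also a threshold.

\begin{lemma}\label{threshold}
Every wild t-norm has a threshold.
\end{lemma}
\begin{proof}
Given a product component, let $t=v_n$ be a fixed interior point and $w_n=t^n$. Given a Łukasiewicz component $[a,b]$ with $b<1$, choose $v_n\in(a,b)$ with $v_n^{n+1}>a$, and put $w_n=v_n^n$ and $t=b$.
\end{proof}

Let $q$ be a letter and $\varepsilon_0(x),\varepsilon_1(x),\dots$ formulas. Take new unary predicates $V,W$, and let $\Omega(q;\varepsilon_0,\varepsilon_1,\dots)$ consist of the formulas
\begin{gather*}
(W(x)\to W(x)\&V(x))\to q,\\
\varepsilon_0(x)\vee\dots\vee\varepsilon_{n-1}(x)\vee(W(x)\to V(x)^n)\qquad(n\ge1).
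\end{gather*}

\begin{lemma}\label{omega}
Consider the following condition on a structure:
\begin{equation}\tag{$*$}
\text{for every element $m$ there is $i$ with }\|\varepsilon_i(m)\|=1 .
\end{equation}
\begin{enumerate}
\item A model of $\Omega$ with $\|q\|<1$, over a BL-chain satisfying {\rm(K)}, satisfies $(*)$.
\item If a structure over a t-norm satisfies $(*)$ and $\|q\|$ is a threshold, then it expands to a model of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) If $(*)$ fails at $m$, then $W(m)\le V(m)^n$ for all $n\ge1$. By (K) and the first formula, $\|q\|=1$.

2) Given $m$, take $i$ as in $(*)$ and put $V(m)=v_{i+1}$, $W(m)=w_{i+1}$. The first formula holds. The $n$-th disjunction holds by its last disjunct if $n\le i$, and by $\varepsilon_i$ if $n>i$.
\end{proof}

\subsection{The calculus}

For a countable subalgebra $C$ of a t-norm, take letters $\bar a$ for $a\in C$, and let $\mathrm{Diag}(C)$ consist of
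\[
\bar0\leftrightarrow0,\qquad \overline{a\cdot b}\leftrightarrow(\bar a\&\bar b),\qquad \overline{a\to b}\leftrightarrow(\bar a\to\bar b)\qquad(a,b\in C).
\]
In a model of $\mathrm{Diag}(C)$, the map $a\mapsto\|\bar a\|$ is a homomorphism.

Suppose that $\A$ is \emph{wild}. Fix a countable dense subalgebra $C=\{a_0,a_1,\dots\}$ containing a threshold $t$. The \emph{auxiliary symbols} are the letters $\bar a$ and unary predicates $D,V,W$. The calculus $\vdash_\A$ adds to $\vdash$:
\begin{description}
\item[(W1)] the axioms $\mathrm{Diag}(C)$;
\item[(W2)] the axioms $\Omega(\bar t;\,D(x)\leftrightarrow\bar a_0,\,D(x)\leftrightarrow\bar a_1,\dots)$;
\item[(W3)] the axioms $\bigl(\forall x((\alpha\to D(x))\vee(D(x)\to\beta))\bigr)^2\to(\alpha\to\beta)$, for $x$ not free in $\alpha,\beta$;
\item[(W4)] for each $a\in C\setminus\{1\}$, the rule that infers $\chi$ from $\chi\vee\bar a$.
\end{description}
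Schema (W3) is an axiomatic form of the density rules of \cite{TT,VBEG}.

Suppose that $\A$ is \emph{tame}, say $\A\cong\T_r$. There is one auxiliary letter $p$, and $\vdash_\A$ adds to $\vdash$ the axioms
\begin{description}
\item[(T1)] $p\to p^2$ and $(\alpha\to\alpha^2)\vee(p\to\alpha)$;
\item[(T2)] $(((\alpha\vee p)\to p)\to p)\to(\alpha\vee p)$;
\item[(T3)] $\neg p$ if $r=0$; \ $\neg\neg p$ if $r=\frac12$; \ $p$ if $r=1$.
\end{description}

\subsection{A Henkin construction}

The next lemma is an argument of Rasiowa--Sikorski type; compare \cite{BCL,CDS}.

\begin{lemma}\label{henkin}
Let $\A$ be wild, let $\phi$ be a sentence, and suppose $\Gamma\nvdash_\A\phi$. There are a BL-chain $\mathbf L$ satisfying {\rm(K)} and a safe $\mathbf L$-model of $\Gamma$ and {\rm(W1)--(W3)} in which $\|\phi\|<1$ and $\|\bar a\|<1$ for all $a<1$. Moreover, every element of $\mathbf L$ is the value of a formula under one fixed valuation.
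\end{lemma}
\begin{proof}
In this proof \emph{provable} means derivable from $\Gamma$ in $\vdash_\A$. Bound variables are renamed whenever a substitution requires it. Enumerate as $(\Delta_n,\delta_n)$ all pairs of the forms
\begin{gather*}
(\{\psi\},\psi),\qquad(\{\alpha\to\beta^k\}_{k},\ \alpha\to\alpha\&\beta),\qquad(\{\bar a\},0)\ \text{ with }a<1,\\
(\{\gamma\to\psi\s{x}{y}\}_y,\ \gamma\to\forall x\psi),\qquad(\{\psi\s{x}{y}\to\gamma\}_y,\ \exists x\psi\to\gamma),
\end{gather*}
where $y$ runs over the variables. For every formula $\chi$, if $\chi\vee\psi$ is provable for all $\psi\in\Delta_n$, then $\chi\vee\delta_n$ is provable. For the second and third forms this is (Inf) and (W4). For the last two, take a fresh $y$ and use Generalization and the quantifier axioms.

Put $\chi_0=\phi$. If $\chi_n\vee\delta_n$ is provable, put $\chi_{n+1}=\chi_n$. Otherwise choose $\psi\in\Delta_n$ with $\chi_n\vee\psi$ unprovable, and put $\chi_{n+1}=\chi_n\vee\psi$. No $\chi_n$ is provable, and each provably implies the next. Let
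\[
F=\{\psi:\chi_n\vee\psi\text{ is provable for some }n\}.
\]
This set contains the provable formulas and is closed under Modus Ponens. It contains no formula that provably implies some $\chi_n$, so $\phi,0\notin F$.

If $\delta_n\notin F$, then some member of $\Delta_n$ provably implies $\chi_{n+1}$. Hence $\Delta_n\subseteq F$ implies $\delta_n\in F$. By the pairs of the first form, every formula outside $F$ provably implies some $\chi_n$. So the complement of $F$ is closed under $\vee$.

Let $\mathbf L$ be the algebra of formulas modulo the relation $(\psi\leftrightarrow\theta)\in F$. It is a BL-chain, because $(\psi\to\theta)\vee(\theta\to\psi)\in F$. The remaining pairs show that $\mathbf L$ satisfies (K), that $[\bar a]<1$ for $a<1$, and that $[\forall x\psi]$ and $[\exists x\psi]$ are the infimum and supremum of the classes $[\psi\s{x}{u}]$, where $u$ runs over the terms.

Take the terms as domain and interpret $P$ by $(u_1,\dots,u_k)\mapsto[P(u_1,\dots,u_k)]$. By induction, the value of $\psi$ under a valuation is the class of the corresponding substitution instance of $\psi$. Such instances of provable formulas are provable, so this is the required model. The last assertion holds for the identity valuation.
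\end{proof}

\subsection{Soundness}

\begin{lemma}\label{sound}
If $\Gamma$ and $\phi$ contain no auxiliary symbols and $\Gamma\vdash_\A\phi$, then $\Gamma\vDash_\A\phi$.
\end{lemma}
\begin{proof}
The axioms and rules of $\vdash$ are sound over $\A$. It suffices to expand a given $\A$-model of $\Gamma$ so that the new ones are sound too. If $\A=\T_r$, put $\|p\|=r$.

Let $\A$ be wild. Replace the domain $M$ by $M\times\N$, with predicates that ignore the second coordinates. This changes no values. Put $\|\bar a\|=a$ and $D(m,i)=a_i$. Then (W1) and (W4) are sound, and Lemma \ref{omega} supplies $V,W$ satisfying (W2).

For (W3), let $x,y$ be the values of $\alpha,\beta$, and let $z=\inf_{c\in C}\max\{x\to c,\,c\to y\}$. If $c\in C$ and $c<zx$, then $(x\to c)<z$. Hence $z\le(c\to y)$, that is, $zc\le y$. Letting $c$ tend to $zx$ gives $z^2x\le y$, and this also holds if $zx=0$. Thus $z^2\le(x\to y)$.
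\end{proof}

\section{Completeness for a single t-norm}\label{compl}

\subsection{The completeness theorem}

\begin{theorem}[Completeness]\label{single}
Let $\A$ be any continuous t-norm, $\Gamma$ a theory and $\phi$ a sentence, both without auxiliary symbols. Then
\[
\Gamma\vdash_\A\phi\iff\Gamma\vDash_\A\phi .
\]
\end{theorem}
\begin{proof}
In view of Lemma \ref{sound}, we assume $\Gamma\nvdash_\A\phi$ and build a countermodel over $\A$.

\emph{Wild case.} Take the chain $\mathbf L$ and the model given by Lemma \ref{henkin}. The homomorphism $h(a)=\|\bar a\|$ from $C$ to $\mathbf L$ sends only $1$ to $1$, so it is an embedding. By (W2) and Lemma \ref{omega}, all values of $D$ lie in $h(C)$.

If $z'<z$ in $\mathbf L$, then some value of $D$ lies strictly between them. Otherwise the antecedent of (W3), for formulas $\alpha,\beta$ with values $z,z'$, would have value $1$, giving $z\le z'$. Applying this twice gives $a<a'$ in $C$ with $z'<h(a)<h(a')<z$. Therefore
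\[
\pi(z)=\sup\{a\in C:h(a)\le z\}
\]
defines a strictly increasing map $\mathbf L\to[0,1]$ with $\pi(h(a))=a$.

Let $z,z'\in\mathbf L$. Suppose $a\le\pi(z)\le b$ and $a'\le\pi(z')\le b'$ with $a,b,a',b'\in C$. Then $h(aa')\le zz'\le h(bb')$, so $aa'\le\pi(zz')\le bb'$. Density of $C$ and continuity of the t-norm give $\pi(zz')=\pi(z)\pi(z')$. Next, for $a\in C$,
\[
a\le\pi(z\to z')\iff h(a)z\le z'\iff a\,\pi(z)\le\pi(z')\iff a\le(\pi(z)\to\pi(z')).
\]
So $\pi$ embeds $\mathbf L$ in $\A$. It preserves infima and suprema by Lemma \ref{dense}, and thus carries our model to a countermodel over $\A$.

\emph{Tame case.} Let $\A=\T_r$. Theorem \ref{cds} gives a countable model $\M$ of $\Gamma$ and (T1)--(T3), over some t-norm, with $c=\|\phi\|<1$. Put $C=\mathrm{Val}(\M)$ and $e=\|p\|$. By (T1), all elements of $C\cap[0,e]$ are idempotent. By Lemma \ref{transfer}, we only need a continuous homomorphism $h\colon C\to\T_r$ with $h(c)<1$.

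Suppose $e<1$. By (T3), $r<1$, and $e=0$ exactly when $r=0$. If $a\in C\cap(e,1)$, then (T2) gives $(a\to e)>e$. So there is a Łukasiewicz component $[e,e']$ with $a<e'$. Define $h$ on $C\cap[0,e]$ by the increasing linear map onto $[0,r]$, and on $C\cap(e,1)$ by the isomorphism of $[e,e']$ with $[r,1]$. Put $h(1)=1$. This is an embedding. It is continuous, since either $e'=1$ or $1$ is isolated in $C$.

Suppose $e=1$. Then $r\neq0$ and $C$ is a subalgebra of $\G$. If $r=1$, take the inclusion. If $r=\frac12$, choose $d\in(c,1)\setminus C$, and put $h(a)=a/2$ for $a<d$ and $h(a)=1$ for $a>d$. (This is the usual cut-off for Gödel logics \cite{BPZ}.)
\end{proof}

\subsection{Auxiliary symbols are necessary}

Fix a language with infinitely many letters, and let $\mathrm{Fm}$ be its set of formulas. A \emph{Hilbert system} is a set $R$ of inferences $(\Delta,\delta)\in2^{\mathrm{Fm}}\times\mathrm{Fm}$. A formula is derivable from $\Gamma$ if it belongs to the least superset of $\Gamma$ closed under $R$. The system is \emph{sound} for $\A$ if $\Delta\vDash_\A\delta$ for all $(\Delta,\delta)\in R$.

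The instances of countably many schemata, with finitely or countably many premises and the usual side conditions on variables, form an analytic subset of $2^{\mathrm{Fm}}\times\mathrm{Fm}$. We show that no analytic system can replace $\vdash_\A$ in general. The argument is in the spirit of the study of bases for $\sigma$-ideals of compact sets in \cite{KLW}.

Let $\tau\subseteq\N^{<\omega}$ be a nonempty tree. A \emph{walk} is a finite or infinite sequence $u_0,u_1,\dots$ of nodes of $\tau$ such that the length and all entries of $u_s$ are at most $s$. For $i\le s$, a walk containing $u_{s+1}$ \emph{moves at} $(i,s)$ unless $u_s$ and $u_{s+1}$ both have length greater than $i$ and agree in their first $i+1$ entries. An infinite walk \emph{settles} if for each $i$ it moves at only finitely many $(i,s)$.

A walk that settles determines an infinite branch of $\tau$. Conversely, if $\tau$ has an infinite branch, every finite walk extends to one that settles: at each later stage take the longest admissible initial segment of the branch.

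\begin{theorem}\label{nobase}
Let $\A$ be a t-norm whose idempotents are $0=e_0<e_1<\dots<e_\omega<1$, where $e_\omega=\sup_ke_k$. No analytic Hilbert system is sound and strongly complete for $\A$.
\end{theorem}
\begin{proof}
Take distinct letters $q$ and $p_{i,s}$ for $i,s\in\N$. Write $\alpha\prec\beta$ for $(\beta\to\alpha)\to\beta$. In $\G$ this has value $1$ exactly when $\|\alpha\|<\|\beta\|$ or $\|\beta\|=1$. Let $\Sigma_\tau$ consist of the formulas $q\vee\sigma$, where $\sigma$ is one of
\[
\neg\neg p_{i,s},\qquad p_{i,0}\prec q,\qquad p_{i,s+1}\to p_{i,s},\qquad
\bigvee_{(u_0,\dots,u_n)}\ \bigwedge_{\text{moves }(i,s)}p_{i,s+1}\prec p_{i,s}\quad(n\in\N).
\]
The disjunction is over the finitely many walks of the indicated length, and an empty conjunction is $1$. By König's lemma, an assignment $f$ in $\G$ with $f(q)<1$ satisfies $\Sigma_\tau$ if and only if:
\begin{itemize}
\item[(a)] each sequence $(f(p_{i,s}))_s$ is nonincreasing and lies in $(0,f(q))$, and
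\item[(b)] there is an infinite walk with $f(p_{i,s+1})<f(p_{i,s})$ at all its moves $(i,s)$.
\end{itemize}

Obtain $\psi^\circ$ from a formula $\psi$ by deleting the quantifiers and replacing all atoms other than $q$ and the $p_{i,s}$ by $1$. Put
\[
\Gamma_\tau=\{\psi:\Sigma_\tau\vDash_\G\psi^\circ\}.
\]
Propositional Gödel consequence is finitary \cite{Hajek}, so the map $\tau\mapsto\Gamma_\tau$ is Borel. Taking $f(q)=\frac12$ and all the sequences strictly decreasing in $(0,\frac12)$ shows that $q\notin\Gamma_\tau$.

\emph{Claim 1. If $\tau$ is well founded, then $\Gamma_\tau\vDash_\A q$.}

In an $\A$-model of $\Gamma_\tau$ the letters are idempotent, since $\alpha\to\alpha^2\in\Gamma_\tau$ for all $\alpha$. So they define an assignment in $\G$ that satisfies $\Sigma_\tau$. If $\|q\|<1$, the walk in (b) settles, because $\idp(\A)$ is well ordered. This is impossible for a well-founded tree.

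\emph{Claim 2. If $\tau$ has an infinite branch, then $\Gamma_\tau\vDash_\A\psi$ implies $\psi\in\Gamma_\tau$.}

Let $f$ satisfy $\Sigma_\tau$, with $f(\psi^\circ)<1$. We seek an assignment $g$ in $\idp(\A)$ that satisfies $\Sigma_\tau$ and orders $0$, $1$ and the letters of $\psi^\circ$ as $f$ does. Then $g(\psi^\circ)<1$. The one-element structure given by $g$, with all other predicates equal to $1$, is therefore a countermodel for $(\Gamma_\tau,\psi)$ over $\A$.

If $f(q)=1$, put $g(q)=1$ and copy the order of the finitely many relevant letters. Otherwise let $N$ bound the indices occurring in $\psi^\circ$. Keep the terms $u_0,\dots,u_N$ of a walk as in (b), and extend them to a walk that settles. Let $k_0$ be the number of its moves with $i\le N$.

Put $g(q)=e_\omega$. Give the $p_{i,s}$ with $i,s\le N$ values $e_k$, with $k_0<k<\omega$, ordered as under $f$. For $i>N$, put $g(p_{i,0})=e_k$ with $k$ finite and larger than the number of moves with first coordinate $i$. Continue each sequence by passing to the preceding idempotent at each remaining move, and staying constant otherwise. Then $g$ satisfies (a) and (b), which proves the claim.

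Suppose $R$ is sound and strongly complete for $\A$. By the claims, $\tau$ is well founded if and only if $\Gamma_\tau$ is not closed under $R$, that is,
\[
\exists(\Delta,\delta)\in R\ \ (\Delta\subseteq\Gamma_\tau\text{ and }\delta\notin\Gamma_\tau).
\]
If $R$ were analytic, the set of well-founded trees would be analytic, which it is not \cite[\S27]{Kechris}.
\end{proof}

\section{Completeness for a class of t-norms}\label{cls}

\subsection{Comparing consequence relations}

We say that a class $\K$ of t-norms \emph{captures} $\A$ if, for every countable subalgebra $C$ of $\A$ and every $c\in C\setminus\{1\}$, there is a continuous homomorphism $h$ from $C$ into a member of $\K$ with $h(c)<1$. Embeddings that preserve infima and suprema are a familiar sufficient condition for strong completeness \cite{CEGGMN}. Lemma \ref{omega} yields a converse.

\begin{lemma}\label{capture}
Let $\A$ be wild. Then ${\vDash_\K}\subseteq{\vDash_\A}$ in every language if and only if $\K$ captures $\A$.
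\end{lemma}
\begin{proof}
Sufficiency follows from Lemma \ref{transfer}. For necessity, let $C$ and $c$ be given. Enlarging $C$, we may assume that it is dense and contains a threshold $t\ge c$. Let $\Gamma$ consist of $\mathrm{Diag}(C)$ and the following formulas, where $L_d,U_d$ are new unary predicates and each $\Omega$ has its own $V,W$:
\begin{itemize}
\item for $d\in C\setminus\{0\}$: \ $\bar d\to\exists xL_d(x)$ \ and \ $\Omega(\bar t;\,(L_d(x)\to\bar a)_{a\in C,\,a<d})$;
\item for $d\in C\setminus\{1\}$: \ $\forall xU_d(x)\to\bar d$ \ and \ $\Omega(\bar t;\,(\bar a\to U_d(x))_{a\in C,\,a>d})$.
\end{itemize}
On the domain $\N$, put $\|\bar a\|=a$, and let $L_d$ and $U_d$ enumerate $C\cap[0,d)$ and $C\cap(d,1]$. By Lemma \ref{omega} this expands to a countermodel for $(\Gamma,\bar t)$ over $\A$. So there is also a countermodel over a member of $\K$.

In the latter, $h(a)=\|\bar a\|$ is a homomorphism with $h(c)\le h(t)<1$. By Lemma \ref{omega}, each value of $L_d$ is at most $h(a)$ for some $a<d$. Hence $h(d)=\sup_{a<d}h(a)$ for $d>0$. Dually, $h(d)=\inf_{a>d}h(a)$ for $d<1$. Since $h$ is monotone, it is continuous.
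\end{proof}

\subsection{Changing the t-norm of a countermodel}

\begin{lemma}\label{insert}
Let $C$ be a subalgebra of a t-norm $\A$, and let $p_1,p_2,\dots$ be at most countably many distinct points of $(0,1)\setminus C$ that lie in no component. Let $\A'$ arise by replacing each $p_n$ with an interval carrying a t-norm $\mathbf S_n$. Then $C$ embeds continuously in $\A'$.
\end{lemma}
\begin{proof}
Put $j(x)=x+\sum_{p_n<x}2^{-n}$. This map is strictly increasing, is continuous away from the $p_n$, and is a translation on each component. Up to rescaling, $\A'$ is the ordinal sum on $[0,j(1)]$ of the translated components and of copies of $\mathbf S_n$ on $[j(p_n),j(p_n)+2^{-n}]$. The set $j(C)$ avoids these new intervals. The description of the operations in Section \ref{prelim} now shows that $j$ is a homomorphism on $C$.
\end{proof}

For an ordered field $F$, let $\T_r(F)$ be the BL-chain on the unit interval of $F$ defined by the same formulas as $\T_r$. A safe $\T_r(F)$-structure can be described in classical two-sorted logic. Use one sort for $F$, one for the domain, and a function symbol for the value of each formula. The field axioms and the truth clauses, including those for the quantifiers, are first-order. Let $\Theta_r(\Gamma,\phi,k)$ be this classical theory, together with the statements that $\Gamma$ has value $1$ and that the sentence $\phi$ has value at most $1-1/k$.

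\begin{lemma}\label{field}
\begin{enumerate}
\item $\Gamma\nvDash_{\T_r}\phi$ if and only if $\Theta_r(\Gamma,\phi,k)$ is consistent for some $k\ge1$.
\item If $\Gamma\nvDash_{\Lu}\phi$, then $\Gamma\nvDash_{\Lu\oplus\Lu}\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) A countermodel gives a model of some $\Theta_r(\Gamma,\phi,k)$ with $F=\mathbb R$. Conversely, take a countable model, with field $F$. Define $\pi\colon\T_r(F)\to\T_r$ on $[0,r]$ as an order isomorphism onto $\mathbb Q\cap[0,r]$, which exists by Cantor's theorem. On $[r,1]$ let $\pi$ be the standard part.

For $y<x$, the residuum $x\to y$ is $y$ if $y<r$, and $1-x+y$ otherwise. From this and the formula for the product, $\pi$ is a homomorphism. It preserves infima and suprema by Lemma \ref{dense}, and $\pi(1-1/k)<1$. So it yields a countermodel over $\T_r$.

2) In the argument above, with $r=0$, compactness allows us to take $F$ non-Archimedean. Each infimum or supremum is then approached within an infinitesimal, so it is attained after applying $\pi$. (Such witnessed models are known from \cite{Haj07}.) The embedding $\Lu\to\Lu\oplus\Lu$ that fixes $1$ and halves all other elements preserves attained infima and suprema.
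\end{proof}

Let $\mathcal M$ be the class of t-norms, not isomorphic to $\Lu$, whose components have dense union and which have a component containing $1$. All members of $\mathcal M$ are wild.

\begin{lemma}\label{reduce}
If $(\Gamma,\phi)$ has a countermodel over a t-norm, it has one over a member of $\mathcal M$.
\end{lemma}
\begin{proof}
Take a countable countermodel $\M$ over $\A$. Choose a countable dense subset of the interior of $\idp(\A)$ that avoids $\mathrm{Val}(\M)$, and insert a product component at each of its points. By Lemmas \ref{insert} and \ref{transfer}, we get a countermodel over a t-norm whose components have dense union.

Some component $[a,b]$ of this t-norm has $b>\|\phi\|$. Since $b$ is idempotent, $x\mapsto\min\{x,b\}$ is a continuous homomorphism onto the t-norm on $[0,b]$, and it does not send $\|\phi\|$ to the top. This t-norm, rescaled, belongs to $\mathcal M$ or is isomorphic to $\Lu$. In the second case use Lemma \ref{field}, noting that $\Lu\oplus\Lu\in\mathcal M$.
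\end{proof}

\subsection{The complete classes}

\begin{theorem}\label{classes}
For a class $\K$ of continuous t-norms, the following are equivalent:
\begin{enumerate}
\item $\vdash$ is strongly complete for $\K$;
\item $\K$ captures every wild t-norm;
\item every countable subalgebra of a member of $\mathcal M$ embeds continuously in a member of $\K$.
\end{enumerate}
In particular, $\vdash$ is strongly complete for $\mathcal M$.
\end{theorem}
\begin{proof}
(1) implies (2) by soundness and Lemma \ref{capture}. (3) implies (1) by Theorem \ref{cds} and Lemmas \ref{reduce} and \ref{transfer}.

Assume (2), and let $C$ be a countable subalgebra of $\A\in\mathcal M$. Enlarge $C$ to contain an interior point $c$ of the last component, and take a continuous homomorphism $h$ into a member of $\K$ with $h(c)<1$. Every $x<1$ has a power below $c$, so $h(x)<1$. Thus $h$ is injective.
\end{proof}

Call a t-norm \emph{indispensable} if every class for which $\vdash$ is strongly complete contains an isomorphic copy of it.

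\begin{corollary}\label{indispensable}
A t-norm is indispensable if and only if it is not isomorphic to $\Lu$, it has countably many idempotents, and $1$ is isolated among them.
\end{corollary}
\begin{proof}
The condition says that $\A\in\mathcal M$ and $\idp(\A)$ is countable. Assume this, and let $C$ be a countable dense subalgebra containing $\idp(\A)$. By Theorem \ref{classes}, it suffices to show that a continuous embedding $h\colon C\to\B$ forces $\B\cong\A$.

Let $[a,b]$ be a component of $\A$. The elements of $C\cap(a,b)$ are not idempotent, and each has a power below any other. So their images lie in the interior of one component of $\B$. By continuity, the idempotents $h(a)<h(b)$ lie in that component, so they are its endpoints. The two components have the same type, since $h$ preserves and reflects the equations $x^n=a$.

Now let $y\in\idp(\B)$, and put
\[
e=\sup\{x\in\idp(\A):h(x)\le y\},\qquad e'=\inf\{x\in\idp(\A):h(x)\ge y\}.
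\]
By continuity, $h(e)\le y\le h(e')$. If both inequalities were strict, $[e,e']$ would be a component, and $y$ would be interior to a component of $\B$. Thus $h$ is an order isomorphism from $\idp(\A)$ onto $\idp(\B)$ that respects the types of components. Hence $\B\cong\A$.

Conversely, an indispensable $\A$ belongs to $\mathcal M$ by Theorem \ref{classes}. Suppose $\idp(\A)$ is uncountable. Only countably many infinite sequences of types occur along successive adjacent components of $\A$. Let $\mathbf S$ be an ordinal sum of order type $\omega$ whose sequence of types is not among them.

Given a countable subalgebra $C$ of $\A$, there is a point of $(0,1)\setminus C$ in no component. Inserting $\mathbf S$ there embeds $C$ continuously in a member of $\mathcal M$ not isomorphic to $\A$. So $\mathcal M$ still satisfies condition (3) after all copies of $\A$ are removed, a contradiction.
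\end{proof}

There are $2^{\aleph_0}$ nonisomorphic indispensable t-norms, for instance the sums of Łukasiewicz and product components of order type $\omega+1$. So $\vdash$ is not strongly complete for any class of smaller cardinality.

The proofs also show that an indispensable $\A$ satisfies ${\vDash_\K}\subseteq{\vDash_\A}$ only if $\K$ contains a copy of $\A$. Hence there are $2^{2^{\aleph_0}}$ distinct relations $\vDash_\K$. There are only $2^{\aleph_0}$ calculi given by countably many schemata and auxiliary symbols, so Theorem \ref{single} cannot be extended from single t-norms to arbitrary classes.

\section{Complexity}\label{cplx}

Fix a recursive language with infinitely many predicate symbols of each arity. Let $\taut(\K)$ be the set of sentences valid in $\K$.

We use Kleene's normal form for analytical sets \cite[Ch.~16]{Rogers}. Consider classical sentences $\theta$ in the relational language of $(\N,=,<,S,+,\times)$ with an additional unary predicate $X$, where $S$ is the successor relation. The set of those $\theta$ that hold for some interpretation of $X$ in $\N$ is $\Sigma^1_1$-complete.

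Treat $=$ as an ordinary binary predicate. Let $\theta_0$ say that $=$ is a congruence, that $<$ is a linear order with a first element in which $S$ gives every element an immediate successor, and that $+$ and $\times$ are functions obeying their recursion equations. A model of $\theta_0$ either is standard, after factoring by $=$, or has elements $m,n_0,n_1,\dots$ with $S(n_i,n_{i+1})$ and $n_i<m$ for all $i$.

Write $\theta\wedge\theta_0$ using only $\wedge,\neg,\forall$, and call the result $\vartheta$. Take new symbols $q,V,W,Q$. Let $H_\theta$ be the $\wedge$-conjunction of $\vartheta$ and the universal closures of
\begin{description}
\item[(H1)] $\psi\vee\neg\psi$, for each subformula $\psi$ of $\vartheta$;
\item[(H2)] $(W(x)\to W(x)\&V(x))\to q$;
\item[(H3)] $S(y,z)\to(Q(x,z)\to Q(x,y)\&V(x))$;
\item[(H4)] $y<x\to(W(x)\to Q(x,y))$.
\end{description}

\begin{lemma}\label{hard}
If $\theta$ holds in an expansion of $\N$, then $H_\theta^5\to q$ has a countermodel over every wild t-norm. Otherwise it is valid in every t-norm.
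\end{lemma}
\begin{proof}
For the first assertion, interpret the arithmetical symbols and $X$ with values $0$ and $1$. Let $\|q\|$ be a threshold, and put $V(n)=v_{n+1}$, $W(n)=w_{n+1}$ and $Q(n,k)=V(n)^k$. Then $\|H_\theta\|=1>\|q\|$.

For the second, suppose $\eta=\|H_\theta\|$ satisfies $\eta^5>\|q\|$ in a structure over a t-norm. Then $\eta^2>0$. Declare an atom classically true when its value is at least $\eta$. The same equivalence then holds for all subformulas of $\vartheta$, by induction. The steps for $\wedge$ and $\forall$ are immediate. For negation, (H1) shows that at least one of $\psi,\neg\psi$ has value at least $\eta$, and $\eta^2>0$ shows that at most one does. We thus have a classical model of $\theta\wedge\theta_0$, and it remains to show that it is standard.

If it is not, take $m,n_0,n_1,\dots$ as above. Put $v=V(m)$, $w=W(m)$, $u_i=Q(m,n_i)$ and $u=\inf_iu_i$. By (H3) and (H4),
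\[
\eta^2u_{i+1}\le u_iv\qquad\text{and}\qquad\eta^2w\le u_i\qquad\text{for all }i.
\]
By continuity, $\eta^2u\le uv$ and $\eta^2w\le u$. By divisibility, $\eta^2w=uz$ for some $z$. Hence
\[
\eta^4w=\eta^2uz\le uvz=\eta^2wv\le wv .
\]
So $\eta^4\le(w\to wv)$, and (H2) gives $\eta^5\le\|q\|$, a contradiction.
\end{proof}

\begin{theorem}\label{complexity}
Let $\K$ be a nonempty class of continuous t-norms, considered up to isomorphism.
\begin{enumerate}
\item If $\K=\{\G\}$, then $\taut(\K)$ is recursively enumerable.
\item If $\K\subseteq\{\G,\Lu,\G\oplus\Lu\}$ and $\K\ne\{\G\}$, then $\taut(\K)$ is $\Pi^0_2$-complete.
\item In all other cases $\taut(\K)$ is $\Pi^1_1$-hard. It is $\Pi^1_1$-complete for the class of all t-norms, and for each wild finite ordinal sum of Łukasiewicz, product and Gödel t-norms.
\end{enumerate}
\end{theorem}
\begin{proof}
1) This is Horn's theorem \cite{Horn}.

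2) The theories $\Theta_r(\emptyset,\phi,k)$ are uniformly recursive. By Lemma \ref{field}, $\phi\in\taut(\T_r)$ if and only if all of them are inconsistent, which is a $\Pi^0_2$ condition. So $\taut(\K)$ is $\Pi^0_2$.

For hardness we use Ragaz's theorem that $\taut(\Lu)$ is $\Pi^0_2$-complete; see \cite{Goldstern}. Let $p$ be a letter not in $\phi$. Form $\phi^p$ by replacing $0$ with $p$, each atom $\alpha$ with $\alpha\vee p$, and recursively each $\alpha\&\beta$ with $(\alpha\&\beta)\vee p$.

In $\T_r$, the formula $p\to p^2$ has value less than $1$ exactly when $r<\|p\|<1$. In that case $\phi^p$ evaluates $\phi$ in $[\|p\|,1]$ with the truncated product, and this algebra is isomorphic to $\Lu$. Some member of $\K$ has $r<1$. Hence $\phi\in\taut(\Lu)$ if and only if $\phi^p\vee(p\to p^2)\in\taut(\K)$.

3) Hardness is Lemma \ref{hard}. For the upper bound, take countermodels with domain $\N$. Code a t-norm by its values at rational pairs, and a structure by the values of all formulas at all tuples. Being a continuous t-norm, and the truth clauses, are arithmetical conditions on these codes. So the existence of a countermodel is $\Sigma^1_1$. The same holds for a fixed finite ordinal sum, whose endpoints can be taken rational.
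\end{proof}

In particular, the theorems of $\vdash$ form a $\Pi^1_1$-complete set, and so do the tautologies of the product t-norm, of $\Lu\oplus\Lu$ and of $\Lu\oplus\G$.

\end{document}
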